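\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\En}{\mathcal E}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_{\rho}}

\begin{document}

\title[Periodic Floer homology and the energy bound]{Periodic Floer homology and Seiberg-Witten Floer cohomology: a short proof of the energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Taubes identified the periodic Floer homology of an area-preserving surface diffeomorphism with a version of the Seiberg-Witten Floer cohomology of its mapping torus. Their proof combines Taubes's correspondence between pseudoholomorphic curves and solutions of bounded energy with a proof that the energy is bounded. We replace the second part by a short integral argument, and we deduce weak convergence to pseudoholomorphic curves without pointwise curvature estimates. The correspondence is not reproved. In positive degree the result is therefore a shortening of the known proof, not an independent proof.
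\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed, connected surface $F$ that preserves an area form, and let $M$ be its mapping torus. Hutchings \cite{H,HS} associated to $f$ a homology theory, built from periodic orbits and from pseudoholomorphic curves in $\R\times M$. Lee and Taubes \cite{LT} proved that it agrees with a Seiberg-Witten Floer cohomology of $M$.

Their argument has two parts. The first matches orbits and curves with Seiberg-Witten solutions of bounded energy, and is carried over from the contact case \cite{T1,T2,T3,T4}. The second shows that the solutions which enter the Floer complex do have bounded energy. It is here that mapping tori need an argument of their own. This article gives a simpler and self-contained proof of the second part.

\emph{This falls short of a new proof of the whole theorem.} In positive degree we assume the first part, stated as Hypothesis~\ref{hyp}. It contains the gluing analysis, which is the longer part of the known proof, and for mapping tori our only source for it is \cite{LT}. Theorems~\ref{thm:energy} and~\ref{thm:limit} and Corollary~\ref{cor:low} below use neither this hypothesis nor any lemma of \cite{LT}.

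\subsection{Periodic Floer homology}

\subsubsection*{The geometry of $M$}
The manifold $M$ fibers over $\R/2\pi\Z$. It carries a closed 1-form $dt$, the suspension vector field $v$ with $dt(v)=1$, and a closed 2-form $w$ that annihilates $v$ and restricts to the area form on the fibers. Put $X=\R\times M$, and let $s$ be the coordinate on $\R$.

Fix an $\R$-invariant almost complex structure $J$ on $X$ with $J\partial_s=v$. The plane field $\xi=TM\cap J(TM)$ is transverse to $v$. We assume that $w(x,Jx)>0$ for all nonzero $x\in\xi$. This is true if $ds\wedge dt+w$ tames $J$, as is required in \cite{LT}.

Let $\sa$ be the 1-form with kernel $\xi$ and $\sa(v)=1$. Give $M$ the metric for which $v$ is a unit normal to $\xi$ and which equals $w(\cdot,J\cdot)$ on $\xi$. Then $*\sa=w$. In general $\sa$ is not closed, and $\sa\ne dt$.

\subsubsection*{The chain complex}
Fix $\Gamma\in H_1(M;\Z)$, with Poincar\'e dual $e_\Gamma$. Its \emph{degree} is $d=e_\Gamma([F])$. Put $c_\Gamma=2e_\Gamma+c_1(\xi)$, and let $p$ be the divisibility of $c_\Gamma$ modulo torsion. The class $\Gamma$ is \emph{monotone} if $[w]=-\lambda c_\Gamma$ for some $\lambda\in\R$.

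An \emph{orbit set} is a finite sum of distinct closed orbits of $v$ with positive integer multiplicities. Suppose that $f$ is nondegenerate, that $J$ is tame and generic, and that $\Gamma$ is monotone. Let $\mathcal A$ be the finite set of orbit sets in the class $\Gamma$ whose hyperbolic orbits have multiplicity one. The group $HP_*(f,\Gamma)$ is the homology of $\Z\mathcal A$. The differential counts, with signs and modulo translation, the space $\mathcal M_1(\Theta_+,\Theta_-)$ of pseudoholomorphic currents between $\Theta_+$ and $\Theta_-$ whose relative class $Z$ has Hutchings index $I(\Theta_+,\Theta_-;Z)=1$. The index also gives a relative $\Z/p\Z$-grading. See \cite[\S1.1]{LT} for the details.

\subsection{Seiberg-Witten Floer cohomology}

\subsubsection*{The equations}
Write $K^{-1}$ for the complex line bundle $\xi$. The spinor bundle of the $\mathrm{Spin}^{\mathbb C}$ structure $\mathfrak s_\Gamma$ is $E\oplus EK^{-1}$, where $c_1(E)=e_\Gamma$ and $\cl(\sa)$ acts as $i$ on $E$. A spinor is written $\psi=(\alpha,\beta)$. We use the conventions
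\[
\cl(a_1)\cl(a_2)=-\langle a_1,a_2\rangle-\cl(*(a_1\wedge a_2)),\qquad
\langle a_1,\psi^\dagger\tau\psi\rangle=\psi^\dagger\cl(a_1)\psi .
\]
The bundle $K^{-1}$ has a canonical connection $A_K$. It is characterized as follows: if $E$ is trivial and has the product connection $A_I$, then $\psi_I=(1,0)$ solves the Dirac equation.

Fix a closed 2-form $\wp$ in the class $2\pi c_\Gamma$. For a Hermitian connection $A$, let $B_A$ be the Hodge star on $M$ of its curvature, and put $B_0=B_{A_K}+i{*\wp}$. Given $r\ge1$, the equations for a path $(A,\psi)$ of connections on $E$ and spinors are
\begin{equation}\label{SW}
\partial_sA+B_A=r(\psi^\dagger\tau\psi-i\sa)-\tfrac12B_0,\qquad
\partial_s\psi+D_A\psi=0 .
\end{equation}
A solution is \emph{stationary} if it does not depend on $s$. An \emph{instanton} is a solution that converges in $C^\infty(M)$ to stationary solutions as $s\to\pm\infty$. Stationary solutions count as instantons.

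\subsubsection*{The cochain complex}
For monotone $\Gamma$, the complex of \cite[Chapters 29--31]{KM} is generated by the gauge classes of stationary solutions. Its differential counts instantons of spectral flow one. A small further perturbation is made if it is needed for transversality. We write $HM^*(M,\mathfrak s_\Gamma,-\pi[\varpi_r])$ for the cohomology, where $\varpi_r=2rw+\wp$. This group does not depend on $r$, on the metric, or on the choice of $\wp$ in its class.

\subsubsection*{Two integrals}
View $A$ as a connection over $X$, with curvature $F_A=ds\wedge\partial_sA+*B_A$. For an instanton, put
\[
\Delta Q=i\int_Xds\wedge\partial_sA\wedge w,\qquad
\En=\int_X\big(|\partial_sA|^2+2r|\partial_s\psi|^2\big).
\]
The first integral makes sense for any path with limits. It is the analog of $2\pi$ times the integral of $w$ over a curve.

\subsection{The isomorphism theorem}

The theorem in question is the following.

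\begin{thm}[Lee--Taubes {\cite[\S1.3]{LT}}]\label{thm:main}
Let $f$ be nondegenerate, let $J$ be tame and generic, and let $\Gamma$ be monotone. Then there is an isomorphism
\[
HP_*(f,\Gamma)\cong HM^{-*}(M,\mathfrak s_\Gamma,-\pi[\varpi_r])
\]
over $\Z$ that reverses the relative $\Z/p\Z$-gradings.
\end{thm}

The next two theorems need no assumption of nondegeneracy, tameness, genericity or monotonicity.

\begin{thm}\label{thm:energy}
There is a constant $\kappa$, depending only on $(M,dt,w,J,\Gamma,\wp)$, for which the following holds. If $r\ge\kappa$ and $L\ge1$, then every instanton with $\Delta Q\le L$ satisfies $\En\le\kappa Lr$, and for every $s_0\in\R$,
\begin{equation}\label{slab}
\int_{[s_0,s_0+1]\times M}\Big(r\big|1-|\alpha|^2\big|+|\nabla\alpha|^2+r^{-1}|F_A|^2+r|\nabla\beta|^2+r^2|\beta|^2\Big)\le\kappa L .
\end{equation}
\end{thm}

\begin{thm}\label{thm:limit}
Let $r_n\to\infty$, and let $(A_n,\psi_n)$ be instantons for $r=r_n$ with $\Delta Q$ bounded above. Then a subsequence of $\frac{i}{2\pi}F_{A_n}$ converges, as currents on $X$, to a locally integral cycle $T$ with these properties.
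\begin{enumerate}
\item Outside a discrete set, $T$ is an embedded $J$-holomorphic surface with positive, locally constant, integer multiplicities.
\item The integral of $w$ over $T$ is finite.
\item If the solutions are stationary, then $T=\R\times\Theta$ for an orbit set $\Theta$ in the class $\Gamma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:low}
Both groups in Theorem~\ref{thm:main} vanish if no orbit set represents $\Gamma$, and both are $\Z$ if $\Gamma=0$. In particular, Theorem~\ref{thm:main} holds whenever $d\le0$.
\end{cor}

\subsubsection*{Remarks}
(1) The bound on the first term of \eqref{slab} is \cite[Lemma 5.8]{LT}. It takes the place of the bound that \cite[Section 5]{T4} obtains from a spectral flow estimate. In \cite{LT} it is reached by a bootstrap. A preliminary bound of order $r^{1/2}$ is fed into a Green's function estimate for the anti-self-dual curvature. That estimate is improved by a barrier argument, and a final five-step computation uses the taming inequality. None of these steps occurs below. Here the threshold for $r$ is also independent of $L$, and the bound is linear in $L$.

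(2) A remark in \cite[\S5.4]{LT} points out a short argument when $\sa=dt$, and some savings when $\sa-dt$ is small. Theorem~\ref{thm:main} does not restrict $J$ in this way, and neither do we. Chen \cite[\S7.6]{C} proves a related bound on cobordisms between mapping tori, using the topological and analytic energies of \cite{KM}.

(3) The conclusions of Theorem~\ref{thm:limit} and Corollary~\ref{cor:low} are known from the methods of \cite{T5,T4,LT}. Only the route is different. Those methods also give Hausdorff convergence of the zero sets of $\alpha_n$, which we do not prove.

(4) Since monotonicity is not used in Theorem~\ref{thm:energy}, it also supplies the energy bound for the version with local coefficients in \cite[\S6.3]{LT}.

\subsubsection*{Proving the energy bound}
One would like to integrate the curvature equation against $dt$ over a slice $\{s\}\times M$, since $\int dt\wedge iF_A=4\pi^2d$. This leaves a term linear in $\partial_sA$, which is only known to be $O(r^{1/2})$. We use instead the cohomologous form
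\[
\eta=(1-|\alpha|^2)\,iF_A+i\nabla\alpha\wedge\nabla\bar\alpha .
\]
The troublesome term then comes multiplied by $1-|\alpha|^2$, and can be absorbed. The failure of $\xi$ to be tangent to the fibers produces a term containing $\nabla_v\alpha$. The Dirac equation exchanges this for $\partial_s\alpha$, which is controlled by $\En$.

The ingredients are old. The form $\eta$ is $i$ times the curvature of a modified connection of Taubes (see \cite[\S5.6]{LT}), and it is the gauge-invariant Jacobian of \cite{PPS}. Integrating it is Bogomolny's argument for vortices. The integral estimate for $\beta$ goes back to \cite{T6}; see also \cite{Ko}. The use of the action to bound $\En$ is as in \cite[Lemma 5.5]{LT}. What we add is the use of $\eta$ on each slice, which makes the pointwise curvature bounds unnecessary for Theorems~\ref{thm:energy} and~\ref{thm:limit}.

Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}, and Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}. Section~\ref{sec:iso} proves Corollary~\ref{cor:low} and derives Theorem~\ref{thm:main} from Hypothesis~\ref{hyp}.

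\subsection{Notation and conventions}

The symbol $c_0$ denotes a constant that depends only on $(M,dt,w,J,\Gamma,\wp)$ and may grow from line to line. We always take $r\ge c_0$. The covariant derivative $\nabla$ is taken over $X$. It is defined by $A$ on $E$ and by $A$ and $A_K$ on $EK^{-1}$, with $\nabla_s=\partial_s$. The Laplacian $d^\dagger d$ on $X$ is nonnegative. We put
\[
u=1-|\alpha|^2,\qquad b=\sup_M|B_0| .
\]
The frame $(e_1,e_2=Je_1,e_3=v)$ is a local orthonormal frame of $M$ with $e_1\in\xi$.

Given $s_0\in\R$, let $\rho(s)=1/\cosh(s-s_0)$, and write $\av h=\int_X\rho h$. Note that $\int_\R\rho=\pi$ and $|\rho''|\le\rho\le1$. If $h\ge0$ is bounded together with its first two derivatives, then integration by parts gives
\begin{equation}\label{weight}
\big|\av{d^\dagger dh}\big|\le\av h .
\end{equation}
The functions $|\alpha|^2$ and $|\beta|^2$ of an instanton are of this kind. No constant below depends on $s_0$.

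\section{The energy bound}\label{sec:energy}

Throughout this section, $(A,\psi)$ is an instanton.

\subsection{The equations in components}

The spin connection differs from $\nabla$ by an endomorphism-valued 1-form on $M$ that depends neither on $E$ nor on $A$. The operator $\mathcal D=\partial_s+D_A$ and its Weitzenb\"ock formula therefore have the form
\begin{align*}
\mathcal D\psi&=\partial_s\psi+\textstyle\sum_k\cl(e^k)\nabla_k\psi+R_0\psi,\\
\mathcal D^\dagger\mathcal D\psi&=\nabla^\dagger\nabla\psi-\cl(\partial_sA+B_A)\psi+R_1\nabla\psi+R_2\psi,
\end{align*}
where the $R_j$ are fixed tensors on $M$. Evaluating both formulas on $(A_I,\psi_I)$ shows that $R_0$ and $R_2$ annihilate the summand $E$.

On $E$ we have $\cl(e^3)=i$ and $\cl(e^2)=i\cl(e^1)$. The two components of the Dirac equation thus give
\begin{equation}\label{dirac}
|\partial_s\alpha+i\nabla_v\alpha|+|\nabla_1\alpha+i\nabla_2\alpha|\le c_0\big(|\nabla\beta|+|\beta|\big).
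\end{equation}
Next, $\cl(\psi^\dagger\tau\psi)\psi=-|\psi|^2\psi$ and $\cl(i\sa)\psi=(-\alpha,\beta)$. Inserting the curvature equation into the Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\begin{split}
\big|\nabla^\dagger\nabla\alpha+r(|\psi|^2-1)\alpha\big|&+\big|\nabla^\dagger\nabla\beta+r(|\psi|^2+1)\beta\big|\\
&\le c_0\big(|\nabla\psi|+|\beta|+b|\psi|\big).
\end{split}
\end{equation}
Finally, $|\psi^\dagger\tau\psi-i|\alpha|^2\sa|\le c_0|\psi||\beta|$. The curvature equation can therefore be written as
\begin{equation}\label{curv}
i(\partial_sA+B_A)=ru\,\sa+\mathfrak e,\qquad|\mathfrak e|\le c_0\big(r|\psi||\beta|+b\big).
\end{equation}

\subsection{The behavior of $\alpha$ and $\beta$}

The first lemma is the only pointwise bound on solutions that we use.

\begin{lemma}\label{lem:sup}
$|\psi|^2\le1+c_0r^{-1}$. In particular, $|\psi|\le2$ and $-c_0r^{-1}\le u\le1$.
\end{lemma}

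\begin{proof}
Pair the two expressions on the left of \eqref{weitz} with $\alpha$ and $\beta$, and add. Absorbing $c_0|\psi||\nabla\psi|$ into $|\nabla\psi|^2+c_0|\psi|^2$ gives
\[
\tfrac12d^\dagger d|\psi|^2+r|\psi|^2(|\psi|^2-1)\le c_0|\psi|^2 .
\]
The bound follows at any point where $|\psi|$ attains its supremum. This settles the stationary case. For a general instanton, the supremum is either attained or approached at an end, where the stationary case applies.
\end{proof}

\begin{lemma}\label{lem:beta}
$\av{|\nabla\beta|^2+r|\beta|^2}\le c_0r^{-1}\big(b^2+\av{|\nabla\alpha|^2}\big)$.
\end{lemma}

\begin{proof}
Pair the second expression in \eqref{weitz} with $\beta$. This gives
\begin{align*}
\tfrac12d^\dagger d|\beta|^2+|\nabla\beta|^2+r|\beta|^2
&\le c_0|\beta|\big(|\nabla\alpha|+|\nabla\beta|+|\beta|+b\big)\\
&\le\tfrac12|\nabla\beta|^2+\big(\tfrac r4+c_0\big)|\beta|^2+c_0r^{-1}\big(|\nabla\alpha|^2+b^2\big).
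\end{align*}
Multiply by $\rho$, integrate, and use \eqref{weight}. For $r\ge c_0$, the terms in $|\beta|^2$ are absorbed on the left.
\end{proof}

\subsection{The integral over a slice}

The next lemma is the main step.

\begin{lemma}\label{lem:main}
$\av{ru^2+|\nabla\alpha|^2}\le16\pi^3d+c_0r^{-1}(\En+b^2)$.
\end{lemma}

\begin{proof}
There are four steps.

\emph{Step 1.} Put $\theta=\operatorname{Im}(\bar\alpha\nabla\alpha)$ and $\sigma=i\nabla\alpha\wedge\nabla\bar\alpha$. Then $d\theta=\sigma-|\alpha|^2\,iF_A$, so
\begin{equation}\label{eta}
\eta:=u\,iF_A+\sigma=iF_A+d\theta .
\end{equation}
Since $dt$ is closed and $\frac i{2\pi}F_A$ represents $e_\Gamma$, for every $s$ we have
\begin{equation}\label{slice}
\int_{\{s\}\times M}dt\wedge\eta=4\pi^2d .
\end{equation}
In the next two steps, forms are restricted to a slice, and $*$ is the Hodge star of $M$.

\emph{Step 2.} We have $*(dt\wedge iF_A)=\langle dt,iB_A\rangle$ and $\langle dt,\sa\rangle=dt(v)=1$. By \eqref{curv} and Lemma~\ref{lem:sup},
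\begin{equation}\label{first}
\begin{split}
*(dt\wedge u\,iF_A)&\ge ru^2-c_0|u|\big(|\partial_sA|+r|\beta|+b\big)\\
&\ge\tfrac12ru^2-c_0\big(r^{-1}|\partial_sA|^2+r|\beta|^2+r^{-1}b^2\big).
\end{split}
\end{equation}

\emph{Step 3.} For tangent vectors $x$ and $y$, we have $\sigma(x,y)=2\operatorname{Im}(\overline{\nabla_x\alpha}\,\nabla_y\alpha)$. In particular,
\[
\sigma(e_1,e_2)=|\nabla_1\alpha|^2+|\nabla_2\alpha|^2-|\nabla_1\alpha+i\nabla_2\alpha|^2 .
\]
Also,
\[
*(dt\wedge\sigma)=\sigma(e_1,e_2)+dt(e_1)\,\sigma(e_2,v)-dt(e_2)\,\sigma(e_1,v).
\]
The last two terms are bounded by $c_0|\nabla_v\alpha||\nabla\alpha|$. Hence
\[
*(dt\wedge\sigma)\ge\tfrac12|\nabla\alpha|^2-|\partial_s\alpha|^2-c_0|\nabla_v\alpha|^2-|\nabla_1\alpha+i\nabla_2\alpha|^2 .
\]
Now \eqref{dirac} bounds the last term, and it also gives $|\nabla_v\alpha|\le|\partial_s\alpha|+c_0(|\nabla\beta|+|\beta|)$. Therefore
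\begin{equation}\label{second}
*(dt\wedge\sigma)\ge\tfrac12|\nabla\alpha|^2-c_0\big(|\partial_s\alpha|^2+|\nabla\beta|^2+|\beta|^2\big).
\end{equation}

\emph{Step 4.} Add \eqref{first} and \eqref{second}, multiply by $\rho$, and integrate over $X$. By \eqref{slice}, the left side becomes $4\pi^3d$. The terms containing $\partial_s$ contribute at most $c_0r^{-1}\En$ to the error, and those containing $\beta$ are bounded by Lemma~\ref{lem:beta}. Thus
\[
4\pi^3d\ge\tfrac12\av{ru^2+|\nabla\alpha|^2}-c_0r^{-1}\big(\En+b^2+\av{|\nabla\alpha|^2}\big).
\]
The lemma follows once $c_0r^{-1}\le\frac14$.
\end{proof}

The remaining terms of \eqref{slab} are now easy to control.

\begin{lemma}\label{lem:all}
The left side of \eqref{slab} is at most $c_0(1+r^{-1}\En)$.
\end{lemma}

\begin{proof}
Put $N=1+r^{-1}\En$. Lemmas~\ref{lem:beta} and~\ref{lem:main} give
\[
\av{ru^2+|\nabla\alpha|^2+r|\nabla\beta|^2+r^2|\beta|^2}\le c_0N .
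\]
By \eqref{curv}, $|F_A|^2\le c_0(|\partial_sA|^2+r^2u^2+r^2|\beta|^2+1)$. Hence $\av{r^{-1}|F_A|^2}\le c_0N$.

Next, pair the first expression in \eqref{weitz} with $\alpha$. This gives
\[
ru|\alpha|^2\le\tfrac12d^\dagger d|\alpha|^2+|\nabla\alpha|^2+r|\alpha|^2|\beta|^2+c_0\big(|\nabla\psi|+1\big).
\]
With \eqref{weight}, it follows that $\av{ru|\alpha|^2}\le c_0N$. Now $u=u^2+u|\alpha|^2$, and $|u|\le u+c_0r^{-1}$ by Lemma~\ref{lem:sup}. Thus $\av{r|u|}\le c_0N$.

Finally, $\rho\ge\frac12$ on $[s_0,s_0+1]$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:energy}}

It remains to bound $\En$. The class of $\wp$ was chosen so that $-\frac12{*B_0}$ is the curvature of a connection $A_E$ on $E$. Write $A=A_E+\hat a$, and define
\[
\cs(A)=-\tfrac12\int_M\hat a\wedge d\hat a,\qquad Q(A)=i\int_M\hat a\wedge w,
\]
\[
\mathfrak a(A,\psi)=\cs(A)-rQ(A)+r\int_M\psi^\dagger D_A\psi .
\]
The $L^2$ gradient of $\mathfrak a$ has the components $B_A+\frac12B_0-r(\psi^\dagger\tau\psi-i\sa)$ and $2rD_A\psi$. Along a solution of \eqref{SW}, therefore,
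\begin{equation}\label{flow}
-\frac{d\mathfrak a}{ds}=\int_M\big(|\partial_sA|^2+2r|\partial_s\psi|^2\big).
\end{equation}
The spinor term of $\mathfrak a$ vanishes at the limits $(A_\pm,\psi_\pm)$, and $\Delta Q=Q(A_+)-Q(A_-)$. Hence
\begin{equation}\label{action}
\En=r\,\Delta Q+\cs(A_-)-\cs(A_+).
\end{equation}

Replacing $\hat a$ by its coexact part does not change $\cs(A)$. The $L^2$ norm of that part is at most $c_0\|d\hat a\|_{L^2}$. So for every connection,
\begin{equation}\label{cs}
|\cs(A)|\le c_0\Big(1+\int_M|B_A|^2\Big).
\end{equation}
Apply Lemma~\ref{lem:all} to the stationary solutions $(A_\pm,\psi_\pm)$, for which $\En=0$. It gives $\int_M|B_{A_\pm}|^2\le c_0r$, and so $|\cs(A_\pm)|\le c_0r$. By \eqref{action}, the original instanton has $\En\le r(L+c_0)$. A second application of Lemma~\ref{lem:all} gives \eqref{slab}. \qed

\section{Pseudoholomorphic curves from instantons}\label{sec:limit}

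\subsection{Two results on currents}

We quote two theorems of geometric measure theory. Neither concerns the Seiberg-Witten equations, and neither was used in Section~\ref{sec:energy}.

\begin{thm}[Parise--Pigati--Stern {\cite[Theorem 1.2(i)]{PPS}}]\label{thm:PPS}
Let $E$ be a Hermitian line bundle over a closed, oriented Riemannian manifold, and let $\varepsilon_n\to0$. Suppose that $(A_n,\alpha_n)$ are smooth connections and sections with $|\alpha_n|\le1$, and that
\[
\int\Big(|\nabla\alpha_n|^2+\varepsilon_n^2|F_{A_n}|^2+\frac{(1-|\alpha_n|^2)^2}{4\varepsilon_n^2}\Big)
\]
is bounded. Then a subsequence of the forms \eqref{eta} converges, as currents, to $2\pi$ times an integral cycle of codimension two. The integral homology class of this cycle is Poincar\'e dual to $c_1(E)$.
\end{thm}

\begin{thm}[De Lellis--Spadaro--Spolaor {\cite[Theorem 0.2]{DSS}}]\label{thm:DSS}
Let $\omega$ be a smooth 2-form of comass at most one on a smooth Riemannian manifold. It need not be closed. Let $T$ be a 2-dimensional integral current whose unit tangent 2-vector satisfies $\omega(\vec T)=1$ almost everywhere. Then, away from the support of $\partial T$ and a discrete set, $T$ is locally a constant multiple of an embedded surface.
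\end{thm}

For almost complex structures that are locally compatible with a symplectic form, the latter result is due to Rivi\`ere and Tian \cite{RT}.

\subsection{The proof of Theorem~\ref{thm:limit}}

We drop the index $n$. Constants in $O(\cdot)$ may depend on the bound for $\Delta Q$. Let $\omega=ds\wedge\sa+w$. This is the self-dual form defined by $J$ and the product metric. The left side of \eqref{dirac} is comparable to $|\bar\partial_A\alpha|$. So Theorem~\ref{thm:energy} gives the following $L^2$ bounds on each slab $[s_0,s_0+1]\times M$:
\begin{equation}\label{L2}
\|u\|+\|\bar\partial_A\alpha\|=O(r^{-1/2}),\qquad\|\nabla\alpha\|+\|\mathfrak e\|=O(1).
\end{equation}

\subsubsection*{Step 1: The forms $\theta$ tend to zero}
We have $\bar\alpha\nabla\alpha=-\frac12du+i\theta$. Taking $(0,1)$ parts gives
\[
i\theta^{0,1}=\tfrac12\bar\partial u+\bar\alpha\,\bar\partial_A\alpha .
\]
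By \eqref{L2}, the right side tends to zero as a distribution. Since $\theta$ is real, so does $\theta$.

\subsubsection*{Step 2: The limit is an integral cycle}
By Lemma~\ref{lem:sup}, there are constants $\mu=1-O(r^{-1})$ with $|\mu\alpha|\le1$. Take $\varepsilon^2=r^{-1}$. By \eqref{slab}, the energy in Theorem~\ref{thm:PPS} of the pair $(A,\mu\alpha)$ is bounded on $[-R,R]\times M$ for each $R$.

To pass to a closed manifold, fold a circle of length $4R$ onto $[-R,R]$. Smooth the folding map near its two corners, keeping it 1-Lipschitz, and pull the pair back to $S^1\times M$. For each $n$, make the smoothing on intervals so short that they carry energy at most one. The pulled-back pairs then have bounded energy, and Theorem~\ref{thm:PPS} applies.

The form \eqref{eta} of $(A,\mu\alpha)$ is $iF_A+\mu^2d\theta$. Let $R\to\infty$ and take a diagonal subsequence. By Step 1, both $iF_A$ and $\eta$ converge on $X$ to $2\pi T$, where $T$ is a locally integral cycle.

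\subsubsection*{Step 3: The limit is pseudoholomorphic}
By \eqref{curv}, the self-dual part of $iF_A$ is $\frac12ru\,\omega+O(|\mathfrak e|)$. Also,
\[
\sigma=i\,\partial_A\alpha\wedge\overline{\partial_A\alpha}+O\big(|\nabla\alpha||\bar\partial_A\alpha|\big),
\]
and the first term on the right is a nonnegative $(1,1)$-form. Its self-dual part is thus a nonnegative multiple of $\omega$. By \eqref{L2}, the products $|u||\mathfrak e|$ and $|\nabla\alpha||\bar\partial_A\alpha|$ tend to zero in $L^1_{\rm loc}$. It follows that the self-dual part of $\eta$ is $h\omega$ with $h\ge0$, up to an error that tends to zero in $L^1_{\rm loc}$.

Consequently $T$ annihilates all self-dual test forms orthogonal to $\omega$, and $T(\phi\omega)\ge0$ for all test functions $\phi\ge0$. So, almost everywhere, the self-dual part of $\vec T$ is a nonnegative multiple of $\omega$. The self-dual part of a unit simple 2-vector has norm $2^{-1/2}$, and $|\omega|=2^{1/2}$. Hence $\omega(\vec T)=1$ almost everywhere.

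By Wirtinger's inequality, $\omega$ has comass one, and it takes the value one exactly on positively oriented complex lines. Assertion (1) now follows from Theorem~\ref{thm:DSS}.

\subsubsection*{Step 4: The integral of $w$}
Let $\phi\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$, with $|\phi'|\le2$. Then $2\pi T(\phi w)$ is the limit of $\int\phi\,Q'\,ds$, where $Q$ is evaluated along the instanton.

By the Dirac equation, $rQ=-\mathfrak a+k$, where
\[
k=\cs(A)-r\int_M\operatorname{Re}\langle\psi,\partial_s\psi\rangle .
\]
By \eqref{cs}, Lemma~\ref{lem:sup} and Theorem~\ref{thm:energy}, the integral of $|k|$ over any unit interval is $O(r)$. Together with \eqref{flow}, this gives
\[
r\int\phi\,Q'\,ds\le\En-\int\phi'k\,ds=O(r),
\]
uniformly in $R$. The form $w$ is nonnegative on complex lines. Letting $R\to\infty$ proves assertion (2).

\subsubsection*{Step 5: Stationary solutions}
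If the solutions are stationary, apply Theorem~\ref{thm:PPS} on $M$ itself. It shows that $T=\R\times\Theta$, where $\Theta$ is an integral 1-cycle in the class $\Gamma$. The singular set of $T$ is discrete and $\R$-invariant, so it is empty. Thus $\Theta$ is a compact 1-manifold with integer multiplicities. Since $T$ is $J$-holomorphic and $J\partial_s=v$, the cycle $\Theta$ is tangent to $v$, and its multiplicities are positive in that direction. This proves assertion (3). \qed

\section{The proof of the isomorphism theorem}\label{sec:iso}

We now make the assumptions of Theorem~\ref{thm:main}.

\subsection{The proof of Corollary~\ref{cor:low}}

\subsubsection*{Part 1}
Suppose that no orbit set represents $\Gamma$. Then $\mathcal A$ is empty. By Theorem~\ref{thm:limit}(3), there are no stationary solutions for large $r$. So both groups vanish. A nonempty orbit set has positive degree, so this covers every $\Gamma\ne0$ with $d\le0$. (When $d<0$, Lemma~\ref{lem:main} alone excludes stationary solutions.)

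\subsubsection*{Part 2}
Suppose that $\Gamma=0$. Then $\mathcal A$ consists of the empty orbit set. Choose $\wp=iF_{A_K}$, so that $B_0=0$. Then $(A_I,\psi_I)$ is a stationary solution. For any stationary solution, Lemmas~\ref{lem:main} and~\ref{lem:beta} with $d=\En=b=0$ give $u=0$, $\nabla\alpha=0$ and $\beta=0$. So every stationary solution is gauge equivalent to $(A_I,\psi_I)$.

The same argument shows that this solution is nondegenerate. Let $(\dot A,\dot\alpha,\dot\beta)$ solve the linearized stationary equations. After an infinitesimal gauge transformation, $\dot\alpha$ is real. Put $\dot u=-2\dot\alpha$ and $\zeta=d\dot\alpha+\dot A$. Linearizing the identities behind \eqref{dirac}, \eqref{weitz} and \eqref{curv} gives
\begin{gather*}
|\zeta(v)|+|\zeta(e_1)+i\zeta(e_2)|\le c_0\big(|\nabla\dot\beta|+|\dot\beta|\big),\\
|\nabla^\dagger\nabla\dot\beta+2r\dot\beta|\le c_0\big(|\zeta|+|\nabla\dot\beta|+|\dot\beta|\big),\qquad
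|i{*d\dot A}-r\dot u\,\sa|\le c_0r|\dot\beta| .
\end{gather*}
Moreover, the form $\dot u\,i\,d\dot A+i\zeta\wedge\bar\zeta=i\,d(\dot u\dot A)$ is exact. The proofs of Lemmas~\ref{lem:beta} and~\ref{lem:main} now apply with $(\dot u,\zeta,\dot\beta)$ in place of $(u,\nabla\alpha,\beta)$ and with this form in place of $\eta$. They give $\dot u=0$, $\zeta=0$ and $\dot\beta=0$. Hence the variation is zero.

Each complex therefore has one generator. Each differential has odd degree, and $p$ is even because an oriented 3-manifold is spin. So both differentials vanish, and both groups are $\Z$. \qed

\subsection{The correspondence for bounded solutions}

Let $d>0$. Call an instanton \emph{$\mathcal K$-bounded} if $\Delta Q\le\mathcal K$, if $\En\le\mathcal Kr$, and if the left side of \eqref{slab} is at most $\mathcal K$ for every $s_0$. Here is the statement that we assume.

\begin{hyp}\label{hyp}
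The pair $(f,J)$ can be modified near its orbits of period at most $d$, without changing $[w]$ or the periodic Floer complex, so that the following holds. For every sufficiently large $\mathcal K$ there is an $r_{\mathcal K}$ such that, for $r\ge r_{\mathcal K}$:
\begin{enumerate}
\item[(a)] There is a bijection $\Phi^r$, independent of $\mathcal K$, from $\mathcal A$ to the gauge classes of $\mathcal K$-bounded stationary solutions. These solutions are nondegenerate.
\item[(b)] For all $\Theta_\pm\in\mathcal A$ and each relative class $Z$ between them, some path of configurations from $\Phi^r(\Theta_-)$ to $\Phi^r(\Theta_+)$ has spectral flow $I(\Theta_+,\Theta_-;Z)$ and has $|\Delta Q|$ bounded independently of $r$ and $\mathcal K$.
\item[(c)] The $\mathcal K$-bounded instantons of spectral flow one from $\Phi^r(\Theta_-)$ to $\Phi^r(\Theta_+)$ are nondegenerate. Modulo gauge, they are in $\R$-equivariant bijection with $\mathcal M_1(\Theta_+,\Theta_-)$. For suitable coherent orientations, these bijections preserve signs.
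\end{enumerate}
\end{hyp}

This summarizes what the constructions of \cite{T1,T2,T3} and \cite[Sections 2--4, 6 and 7]{T4} provide once the energy is bounded. Those papers treat contact forms. The passage to mapping tori is made in \cite[Sections 2--4]{LT}. It relies on the pointwise estimates of \cite[Section 5]{LT}, including those for the curvature. So these estimates are still needed inside the hypothesis, although no longer to bound the energy. We have no simpler proof of the hypothesis.

\subsection{The proof of Theorem~\ref{thm:main} for $d>0$, assuming Hypothesis~\ref{hyp}}

Make the modification of $(f,J)$ in the hypothesis. It changes neither Floer group.

\subsubsection*{Part 1: The generators}
A stationary solution has $\Delta Q=0$. By Theorem~\ref{thm:energy}, it is $\kappa$-bounded when $r\ge\kappa$. So for large $r$, part (a) identifies $\mathcal A$ with the set of all gauge classes of stationary solutions. By part (b), this identification reverses the relative gradings.

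\subsubsection*{Part 2: The differentials}
For each of the finitely many pairs $\Theta_\pm$, fix a relative class $Z$, and let $\mathfrak p$ be the path given by part (b). Let $\mathfrak d$ be any instanton of spectral flow one from $\Phi^r(\Theta_-)$ to $\Phi^r(\Theta_+)$. The relative homotopy classes of $\mathfrak d$ and $\mathfrak p$ differ by an element $z$ of $H^1(M;\Z)\cong H_2(M;\Z)$. Up to sign, their spectral flows differ by $\langle c_\Gamma,z\rangle$, and their values of $\Delta Q$ differ by $2\pi\langle[w],z\rangle$. Since $[w]=-\lambda c_\Gamma$,
\[
\Delta Q(\mathfrak d)\le|\Delta Q(\mathfrak p)|+2\pi|\lambda|\,\big|1-I(\Theta_+,\Theta_-;Z)\big| .
\]
The right side is at most a constant $L\ge1$ that does not depend on $r$ or on the pair $\Theta_\pm$.

Take $\mathcal K\ge\max(L,\kappa L)$ large enough for the hypothesis, and then take $r\ge\max(\kappa,r_{\mathcal K})$. By Theorem~\ref{thm:energy}, every instanton of spectral flow one is $\mathcal K$-bounded. Part (c) then shows that these instantons are all nondegenerate, and that their signed counts equal the coefficients of the periodic Floer differential. Thus $\Phi^r$ is an isomorphism of complexes. \qed

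\end{document}
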